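\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cx}{{\mathbb C}}
\newcommand{\Om}{\Omega}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\D}{{\cal D}}
\newcommand{\M}{{\cal M}}
\newcommand{\U}{{\cal U}}
\newcommand{\A}{{\cal A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\an}{\pi_{\#}}
\newcommand{\im}{\mathop{\rm Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]

\title{Noncommutative deformations of differential forms beyond the classical Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
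\begin{document}
\maketitle

\noindent{\bf Abstract.}
By a theorem of Hawkins, a noncommutative deformation of the algebra of differential forms determines a Poisson tensor and a torsion-free, flat contravariant connection with zero metacurvature. We prove that these necessary conditions are sufficient for a formal deformation, on every smooth manifold, and we classify the deformations. On an oriented pseudo-Riemannian manifold, Hawkins' remaining condition is exactly what is needed for integration to stay a graded trace. The results apply to Boucetta's connections, built from solutions of the classical Yang-Baxter equation, with no freeness assumption on the action. They also apply to connections which do not come from that equation even locally.

\section{Introduction and main results}

The first order term of a deformation of the differential graded algebra $\Om^*(P)$ of forms on a manifold $P$ consists of a Poisson tensor $\pi$ and a contravariant connection $\D$. Hawkins \cite{H} proved that $\D$ is torsion-free and flat and that its metacurvature is zero; see also \cite{CH,BM}. We call such a $(\pi,\D)$ a {\it Hawkins pair}. A Poisson tensor $\pi$ and a pseudo-Riemannian metric with volume form $\e$ are {\it compatible} in the sense of \cite{H} when:
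\begin{enumerate}
\item their metric contravariant connection $\D$, which is the torsion-free one preserving the metric, is flat;
\item $\D$ has zero metacurvature;
\item $d(i_\pi\e)=0$.
\end{enumerate}

Boucetta \cite{B} found a large supply of examples. Let $\Ga$ be an action of a Lie algebra $\g$ on $P$, and let $r=\sum_{i<j}a_{ij}u_i\wedge u_j$, with $a_{ji}=-a_{ij}$, solve the classical Yang-Baxter equation $[r,r]=0$. Put $X_i=\Ga(u_i)$ and
\begin{equation}\label{DG}
\D^\Ga_\al\be=\sum_{i,j}a_{ij}\,\al(X_i)L_{X_j}\be .
\end{equation}
His main theorem says that $\D^\Ga$ is a torsion-free and flat connection for the Poisson tensor $\Ga(r)$, that it is the metric connection when $\im r$ acts by Killing fields, and that $(\Ga(r),\D^\Ga)$ is a Hawkins pair when $\im r$ acts locally freely. Boucetta and Saassai \cite{BS} proved a converse near regular points, for ${\cal F}$-connections on which a further tensor vanishes.

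These results concern first order data. Deformations to all orders have been obtained for special pairs. Drinfeld's twists \cite{Dr} deform the forms in the situation (\ref{DG}), see for instance \cite{ADMW}, and quantum groups give other examples. Hawkins \cite{H} sketched a construction for compatible structures on compact Riemannian manifolds, where $\pi$ is locally made of commuting Killing fields. For general symplectic pairs a product was computed to second order in \cite{T,MZ}. Whether there are obstructions beyond Hawkins' was left open in \cite{BST,AST}; see also \cite{BCL}. It was proposed in \cite{A} to use the formality theorem for graded manifolds \cite{K,CF}. By itself, that theorem gives only a curved algebra, in which the square of the differential is the commutator with a 2-form.

We show here that there is no further obstruction. By a {\it deformation} of $\Om^*(P)$ we mean an associative $\R[[\hbar]]$-bilinear product
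$$\si\star\rho=\si\wedge\rho+\sum_{k\geq1}\hbar^kC_k(\si,\rho)$$
on $\Om^*(P)[[\hbar]]$, where the $C_k$ are bidifferential operators of degree $0$ which vanish when an argument is constant, and such that the ordinary exterior differential satisfies
$$d(\si\star\rho)=d\si\star\rho+(-1)^{|\si|}\si\star d\rho .$$
It {\it quantizes} $(\pi,\D)$ if $C_1(f,\si)-C_1(\si,f)=\D_{df}\si$ for all functions $f$ and forms $\si$. Two deformations are {\it equivalent} if they are intertwined by a series ${\rm id}+\sum_{k\ge1}\hbar^kS_k$ of differential operators of degree $0$ which commute with $d$ and satisfy $S_k1=0$.

\begin{theo}\label{t1}
Let $(P,\pi)$ be any Poisson manifold and $\D$ a contravariant connection on $T^*P$. There is a deformation of $\Om^*(P)$ which quantizes $(\pi,\D)$ if and only if $\D$ is torsion-free and flat and its metacurvature vanishes.
\end{theo}

Hawkins pairs are the same as {\it generalized Poisson brackets}, that is, graded Poisson brackets $\Pi$ of degree $0$ on $\Om^*(P)$ of which $d$ is a derivation. A {\it formal generalized Poisson bracket} is a series $\Pi_\hbar=\sum_{k\geq1}\hbar^k\Pi_k$ satisfying the same axioms over $\R[[\hbar]]$. The formal diffeomorphisms $\exp(\sum_{k\geq1}\hbar^kL_{Y_k})$, where the $Y_k$ are vector fields, act on these series.

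\begin{theo}\label{t2}
There is a canonical bijection between formal generalized Poisson brackets on $P$ modulo formal diffeomorphisms and deformations of $\Om^*(P)$ modulo equivalence. It commutes with restriction to open subsets. The graded commutator of a deformation attached to $\Pi_\hbar$ is $\hbar\Pi_1$ modulo $\hbar^2$.
\end{theo}

Following \cite[Section 4]{H}, associate to $\D$ the vector field $\phi$ given by
$$\phi(f)={\rm tr}\,(\al\mapsto\D_\al df).$$
When $P$ is oriented, we say that integration is a {\it graded trace} for $\star$ if $\int_P\si\star\rho=(-1)^{|\si||\rho|}\int_P\rho\star\si$ whenever $\si$ has compact support.

\begin{theo}\label{t3}
Let $(\pi,\D)$ be a Hawkins pair with bracket $\Pi$, and let $\star$ be a deformation attached to $\hbar\Pi$. Then:

$i)$ Every closed form $\si$ with $\D\si=0$ extends to a closed series $\si_\hbar=\si+O(\hbar)$ in the graded center of $\star$.

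$ii)$ If $P$ is oriented, integration is a graded trace for $\star$ if and only if $\phi=0$.

Consequently, a Poisson tensor on an oriented pseudo-Riemannian manifold is compatible with the metric if and only if this tensor and its metric contravariant connection have a quantization for which integration is a graded trace. In that case, for $\star$ as above, $f\mapsto\int_Pf\star\e_\hbar$ is a trace on compactly supported functions which deforms $f\mapsto\int_Pf\e$.
\end{theo}

The last theorem locates the connections (\ref{DG}) among all Hawkins pairs.

\begin{theo}\label{t4}
$i)$ For every action $\Ga$, locally free or not, and every solution $r$ of the classical Yang-Baxter equation, $(\Ga(r),\D^\Ga)$ is a Hawkins pair, and $\phi=\Ga\big(\sum_{i<j}a_{ij}[u_i,u_j]\big)$.

$ii)$ On $P=\{(t,x_1,x_2,x_3)\in\R^4:\ t>0,\ x_1^3+x_2^3+x_3^3>0\}$ define $\pi$ by
$$\{x_1,x_2\}=x_3^2,\quad\{x_2,x_3\}=x_1^2,\quad\{x_3,x_1\}=x_2^2,\quad\{t,x_i\}=tx_i,$$
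and $\D$ by $\an(\D_\al\be)=\nabla_{\an(\al)}\an(\be)$, where $\nabla$ is the standard flat connection. Then $(\pi,\D)$ is a Hawkins pair which is not of the form $(\Ga(r),\D^\Ga)$ on any nonempty open set.
\end{theo}

Part $i)$ removes the freeness hypothesis of \cite{B}. It also follows from Drinfeld's twist and Hawkins' theorem, and we include it for its short direct proof. Part $ii)$ shows that Theorem \ref{t1} cannot be obtained by twisting, even locally.

We list some consequences.
\begin{enumerate}
\item In the situation (\ref{DG}), an $\im r$-invariant volume form $\e$ is parallel. Hence $d(i_{\Ga(r)}\e)=0$ if and only if $\sum_{i<j}a_{ij}[u_i,u_j]$ acts trivially (see Subsection 2.3). This element is zero when $\im r$ is unimodular, which is the case treated in \cite[Theorem 1.1]{B}.

\item Let an affine manifold carry an invertible Poisson tensor of degree at most two in affine coordinates. By \cite[Theorem 2.4]{H} this defines a Hawkins pair, and every symplectic Hawkins pair arises in this way. All of them can be quantized.

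\item Allowing $d$ to be deformed by differential operators gives nothing new. Let $d_\hbar=d+\hbar^kd_k+\cdots$ have degree $1$ and square zero, and kill $1$. Then $[d,d_k]=0$, so $d_k=[d,s]$ with $s1=0$ by Proposition \ref{p2} below. Conjugation by ${\rm id}+\hbar^ks$ removes $d_k$, and one continues by induction.

\item On the torus $\R^3/(2\pi{\mathbb Z})^3$ take the Lorentzian metric $2\,du\,dv+dx^2$ and the Poisson tensor $\pi=a(u)\,\p_v\wedge\p_x$, with $a$ periodic. The metric contravariant connection is given by
$$\D_{dv}dx=a'du,\qquad \D_{dv}dv=-a'dx,$$
all other derivatives of coordinate forms being zero. We have $\D_{du}=0$, and $\D_{dx}$ kills the coordinate forms and the functions of $u$. So $\D$ is flat. The only nonzero bracket of coordinate forms is $\{dv,dv\}=-a''du\wedge dx$, and formula (\ref{meta}) below gives $\M=0$. Finally $i_\pi\e=\pm a\,du$ is closed. Theorem \ref{t3} therefore gives a deformation with a trace for every $a$. For $a=\sin u$, the tensor $\pi$ comes from an action by Killing fields on no open set, since those fields are affine.
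\end{enumerate}

\noindent{\bf Remark.}
\begin{enumerate}
\item The 2005 version of \cite{B} proposes the action of $\p_x$ and $x\p_x$ on $\R^2$ as an example with nonzero metacurvature. In that example the only nonzero bracket among $x,y,dx,dy$ is $\{x,dx\}=dx$, so $\M=0$, in agreement with Theorem \ref{t4}. The formula used there for $\M(\al,\be,\ga)$, with $\al$ parallel, lacks the term $\D_{\D_\be\ga}d\al$.
\item All our deformations are formal in $\hbar$. We deform the forms, the integral and the volume form. We make no claim about deforming the metric itself or about spectral triples.
\end{enumerate}

The four theorems are proved in Section 2. We use Kontsevich's morphism \cite{K,CF}, its globalization by jets \cite{K,CFT,Do}, and its cyclicity \cite{FS}. The new step is to work throughout with cochains of degree $0$ which commute with $d$. The Hochschild-Kostant-Rosenberg theorem survives this restriction. Moreover, the only such cochains with no arguments are the constants, and this is why no curvature appears.
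\medskip

\noindent{\bf Notations.} $P$ is a smooth paracompact manifold without boundary, of dimension $n$. The degree of a form $\si$ is $|\si|$, and the anchor is defined by $\be(\an(\al))=\pi(\al,\be)$. The operator $\D_\al$ is extended to $\Om^*(P)$ as a derivation, equal to $\an(\al)$ on functions. Differential operators have locally finite order. Tensor, symmetric and exterior powers of graded spaces follow the Koszul sign rule. DGLA stands for differential graded Lie algebra.

\section{Proof of Theorems \ref{t1}--\ref{t4}}
\subsection{Preliminaries}

We use three facts from \cite[Section 2]{H}. First, the first order graded commutator of a deformation is a generalized Poisson bracket. Second, the rule $\{f,\si\}=\D_{df}\si$ is a bijection between generalized Poisson brackets and Hawkins pairs. Here the metacurvature is the symmetric tensor
\begin{equation}\label{meta}
\M(df,\al,\be)=\{f,\{\al,\be\}\}-\{\{f,\al\},\be\}-\{\{f,\be\},\al\},
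\end{equation}
the bracket of 1-forms being fixed by $\{df,dh\}=d\{f,dh\}$ and the product rule. Third, $\{\be,\al\}=-\D_\be d\al$ for 1-forms $\al,\be$ with $\al$ parallel.

Let $\A$ be either $\Om^*(O)$, with $O$ open in $P$, or the algebra of formal forms
$$\Oh=\R[[y^1,\dots,y^n]]\otimes\Lambda(\theta^1,\dots,\theta^n),\qquad\theta^i=dy^i.$$
For $p\geq1$, let $T^p(\A)$ be the space of graded antisymmetric multiderivations of $\A$ with $p$ arguments. Let $C^p(\A)$ be the space of polydifferential operators with $p$ arguments which vanish when one argument is constant. Put $T^0=C^0=\A$. We call $p$ the {\it arity}. The {\it internal degree} of an operator is the amount by which it raises the degree of forms; it lies between $-np$ and $n$.

The space $T(\A)$ is a DGLA for the Schouten bracket and the zero differential. The space $C(\A)$ is a DGLA for the Gerstenhaber bracket and the Hochschild differential $b$. Since $d$ is a derivation of $\A$, the operator $\delta=[d,\cdot\,]$ is a derivation of both brackets and commutes with $b$ up to sign. It has square zero, preserves the arity and raises the internal degree by one.

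For $p\geq1$, let $\ft^p(\A)\subset T^p(\A)$ and $\fc^p(\A)\subset C^p(\A)$ consist of the elements of internal degree $0$ killed by $\delta$. Then
$$\ft(\A)=\bigoplus_{p\geq1}\ft^p(\A),\qquad\fc(\A)=\bigoplus_{p\geq1}\fc^p(\A)$$
are DGLAs, with arity $p$ in degree $p-1$. We write $\ft(O)$ and $\fc(O)$ when $\A=\Om^*(O)$. A derivation commuting with $d$ is determined by its values on functions, so $\ft^1$ consists of the Lie derivatives. The definitions now give the following dictionary.
\begin{itemize}
\item The Maurer-Cartan elements of $\hbar\ft(P)[[\hbar]]$ are the formal generalized Poisson brackets, and the gauge transformations are the formal diffeomorphisms.
\item The Maurer-Cartan elements of $\hbar\fc(P)[[\hbar]]$ are the series $\star-\wedge$, with $\star$ a deformation, and the gauge transformations are the equivalences.
\end{itemize}
An $L_\infty$-quasi-isomorphism $L\to L'$ of DGLAs induces a bijection between the gauge classes of Maurer-Cartan elements of $\hbar L[[\hbar]]$ and of $\hbar L'[[\hbar]]$, see \cite{K,Y}. So our task is to connect $\ft(P)$ and $\fc(P)$ by such morphisms.

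\begin{pr}\label{p1}
Let $(X=\bigoplus_jX^j,\delta)$ be a complex with $X^j=0$ for $j\ll0$. Let $\p$ be a second differential, which preserves each $X^j$ and commutes with $\delta$ up to sign. If $X$ is acyclic for both $\delta$ and $\p$, then each $Z^j=X^j\cap\ker\delta$ is acyclic for $\p$.
\end{pr}

\noindent{\bf Proof.} Use induction on $j$ and the exact sequences of $\p$-complexes $0\to Z^j\to X^j\to Z^{j+1}\to0$. $\Box$
\medskip

Let $I:T(\A)\to C(\A)$ be the Hochschild-Kostant-Rosenberg inclusion. It commutes with $\delta$, is the identity on derivations, and sends a bracket $\Pi$ to the operator $\frac12\Pi$.

\begin{pr}\label{p2}
$a)$ For $p\geq1$, the complexes $(T^p(\A),\delta)$ and $(C^p(\A),\delta)$ are acyclic.

$b)$ The map $I:\ft(\Oh)\to\fc(\Oh)$ is a quasi-isomorphism.

Both statements remain true for $\Oh$ when the coefficients depend smoothly on parameters.
\end{pr}

\noindent{\bf Proof.} Suppose first that $\A$ has coordinates $y^i$, $\theta^i=dy^i$. Let $W$ be the graded vector space spanned by the $\p/\p y^i$ and $\p/\p\theta^i$, and let $S^+W=\bigoplus_{k\geq1}S^kW$. Writing operators with their coefficients on the left gives, for operators of finite order,
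\begin{equation}\label{sym}
T^p(\A)=\A\otimes\Lambda^pW,\qquad C^p(\A)=\A\otimes(S^+W)^{\otimes p}.
\end{equation}
Since $d=\sum\theta^i\p/\p y^i$, we have $[d,\p/\p\theta^i]=\p/\p y^i$ and $[d,\p/\p y^i]=0$. So $W$ is an acyclic complex, and (\ref{sym}) are isomorphisms of complexes, with $d$ acting on $\A$. In characteristic zero, $S^kW$ and $\Lambda^kW$ are direct summands of $W^{\otimes k}$, hence acyclic for $k\geq1$. The K\"unneth formula gives $a)$ in this case. (For $T^p$, compare \cite[Appendix C]{AST}.)

For a general $O$, we have just shown that the corresponding bounded complexes of sheaves are exact. These sheaves are fine, so their complexes of sections are exact. This proves $a)$.

Under (\ref{sym}), $b$ acts only on the second factor, as the cobar differential of the symmetric coalgebra of $W$. Antisymmetrization identifies $\bigoplus_{p\geq1}\Lambda^pW$ with its cohomology; this is the graded Hochschild-Kostant-Rosenberg theorem \cite{CF}. Thus $Q=\bigoplus_{p\geq1}C^p(\Oh)/I(T^p(\Oh))$ is acyclic for $b$. By $a)$, it is acyclic for $\delta$.

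Both differentials preserve the total number $N$ of factors from $W$, and for fixed $N$ the internal degree is at least $-N$. Proposition \ref{p1} therefore shows that the space $Z^0(Q)$ of $\delta$-cocycles of internal degree $0$ is acyclic for $b$. By $a)$ again, the sequence $0\to\ft(\Oh)\to\fc(\Oh)\to Z^0(Q)\to0$ is exact, which proves $b)$. Parameters only change the first factor in (\ref{sym}), so the same proof applies to them. $\Box$
\medskip

We now recall the local formality theorem. Let $\A$ be $\Oh$ or $\Om^*(O)$ with $O\subset\R^n$. Kontsevich's formula \cite{K}, in the graded form proved in \cite[Appendix]{CF}, defines an $L_\infty$-morphism $\U=(\U_k)_{k\geq1}$ from $T(\A)$ to $C(\A)$. The operator $\U_k(\ga_1,\dots,\ga_k)$ is a finite sum, over graphs, of contractions of derivatives of the $\ga_i$ and of the arguments. The weights are those of the ungraded case, for the harmonic angle function. The values lie in $C(\A)$ because a graph in which some argument is not differentiated has weight zero, for dimension reasons. We need the following properties.
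\begin{itemize}
\item[(K1)] $\U_1=I$. The map $\U_k$ preserves the internal degree and sends arities $p_1,\dots,p_k$ to arity $\sum p_i+2-2k$. It is zero if this number is negative.
\item[(K2)] $\U$ commutes with translations, with $GL(n,\R)$ and with $\delta$.
\item[(K3)] For $k\geq2$, $\U_k$ vanishes if one of the $\ga_i$ is the Lie derivative along an affine vector field.
\end{itemize}
The last part of (K2) holds because $d$ is a linear vector field in the variables $(y,\theta)$, and contractions are invariant under all linear vector fields, even or odd. In (K3), the Lie derivative is an affine vector field in $(y,\theta)$. So it sits at a vertex with one outgoing edge and at most one incoming edge, and such graphs have weight zero \cite[Section 7]{K}.

\begin{pr}\label{p3}
Restricting $\U$ to $\ft(\Oh)$ and discarding the values of arity $0$ gives an $L_\infty$-quasi-isomorphism $\U':\ft(\Oh)\to\fc(\Oh)$.
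\end{pr}

\noindent{\bf Proof.} By (K1) and (K2), the values of $\U$ on $\ft(\Oh)$ have internal degree $0$ and are killed by $\delta$. In arity $0$, such a value is a power series $f(y)$ with $df=0$, that is, a constant. So $\U$ maps $\ft(\Oh)$ to $\fc(\Oh)\oplus\R$. Constants are $b$-closed, and they are central because our cochains vanish on them. Hence the projection onto $\fc(\Oh)$ is a morphism of DGLAs. Proposition \ref{p2} $b)$ completes the proof. $\Box$

\subsection{Proof of Theorem \ref{t1} and Theorem \ref{t2}}

{\bf Step 1: jets.} Let $J\to P$ be the bundle of infinite jets of differential forms. Coordinates centered at $x$ identify the fiber $J_x$ with $\Oh$ as a differential algebra. Applying the constructions above to each fiber gives bundles $T^p_J$, $C^p_J$, $\ft_J$ and $\fc_J$. Their sections have smooth coefficients and locally bounded order.

Write $j$ for the operation of taking the jet of a form or of an operator at every point. All these bundles carry the canonical flat connection $\nabla^J$. In a chart $O$, with the translated coordinates $y=x'-x$ on $J_x$, we have
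\begin{equation}\label{jet}
(j\si)(x)=\si(x+y,\theta),\qquad\nabla^J=\sum_idx^i\Big(\frac{\p}{\p x^i}-\frac{\p}{\p y^i}\Big).
\end{equation}
We obtain DGLAs $(\Om^*(P,\ft_J),\nabla^J)$ and $(\Om^*(P,\fc_J),\nabla^J+b)$, in which a $q$-form of arity $p$ has degree $q+p-1$. We claim that the morphisms of DGLAs
\begin{equation}\label{res}
j:\ft(P)\to\Om^*(P,\ft_J),\qquad j:\fc(P)\to\Om^*(P,\fc_J)
\end{equation}
are quasi-isomorphisms.

Fix $p\geq1$ and consider the sequence
$$X:\quad0\to C^p(\Om^*(P))\stackrel{j}{\to}\Om^0(P,C^p_J)\stackrel{\nabla^J}{\to}\cdots\stackrel{\nabla^J}{\to}\Om^n(P,C^p_J)\to0 .$$
By (\ref{sym}) and (\ref{jet}), it is locally the tensor product of $\Lambda(\theta)\otimes(S^+W)^{\otimes p}$ with
$$0\to C^\infty(O)\to C^\infty(O)[[y]]\to\Om^1(O)[[y]]\to\cdots .$$
The latter is exact by the formal Poincar\'e lemma in $y$. All the sheaves involved are fine, so $X$ is exact. By Proposition \ref{p2} $a)$ and fineness, each term of $X$ is also acyclic for $\delta$.

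Proposition \ref{p1} now shows that $(\Om^*(P,\fc^p_J),\nabla^J)$ is a resolution of $\fc^p(P)$. This holds for each $p$, and the double complex lies in the first quadrant, so the second map in (\ref{res}) is a quasi-isomorphism. The same argument applies to the first map.
\medskip

{\bf Step 2: the global morphism.} We follow the twisting method of \cite{Do}. Choose a linear connection $\nabla$ on $P$. A frame over an open set $O$ gives normal coordinates at every point of $O$, and hence a trivialization of $J$. It differs from the trivialization (\ref{jet}) by a smooth family of formal diffeomorphisms. Therefore, in this trivialization,
$$\nabla^J=d_P+[A,\cdot\,],\qquad A\in\Om^1(O,\ft^1(\Oh)),\qquad d_PA+\tfrac12[A,A]=0,$$
where $d_P$ is the differential of the base. A change of frame transforms $A$ by a map $O\to GL(n,\R)$ and adds to it a 1-form with values in linear vector fields.

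Extend $\U'$ multilinearly over the forms on the base, and twist it by the Maurer-Cartan element $A$:
$$\U^\nabla_k(\ga_1,\dots,\ga_k)=\sum_{l\geq0}\frac1{l!}\,\U'_{l+k}(A,\dots,A,\ga_1,\dots,\ga_k).$$
The sum is finite because $A$ is a 1-form. By (K1), $\U_l(A,\dots,A)$ has arity $2-l$, so $\U'_l(A,\dots,A)=0$ for $l\geq2$. Thus $\U'$ sends the Maurer-Cartan element $A$ to $A$, and $\U^\nabla$ is an $L_\infty$-morphism for the differentials $\nabla^J$ and $\nabla^J+b$. By (K2) and (K3) it does not depend on the frame. So it defines
$$\U^\nabla:\Om^*(P,\ft_J)\to\Om^*(P,\fc_J).$$

Filter both sides by the degree of forms on the base. The filtration is finite, and on its graded pieces $\U^\nabla_1$ is $I:(\Om^q(P,\ft_J),0)\to(\Om^q(P,\fc_J),b)$. This is a quasi-isomorphism by Proposition \ref{p2} $b)$ and a partition of unity, since $I$ and $b$ are $C^\infty(P)$-linear. Hence $\U^\nabla$ is a quasi-isomorphism.
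\medskip

{\bf Step 3: the bijection.} The chain of quasi-isomorphisms
$$\ft(P)\longrightarrow\Om^*(P,\ft_J)\longrightarrow\Om^*(P,\fc_J)\longleftarrow\fc(P)$$
gives the bijection of Theorem \ref{t2}. Explicitly, $\Pi_\hbar$ is sent to the Maurer-Cartan element
$$m=\sum_{k\geq1}\frac1{k!}\,\U^\nabla_k(j\Pi_\hbar,\dots,j\Pi_\hbar)=m_2+m_1,$$
where $m_2$ is a 0-form of arity 2 and $m_1$ is a 1-form of arity 1. Write $*=\wedge+m_2$ for the resulting product on the fibers of $J[[\hbar]]$.

A deformation $\star$ is attached to $\Pi_\hbar$ when $j(\star-\wedge)$ is gauge equivalent to $m$. The elements of degree $0$ in $\Om^*(P,\fc_J)$ are the sections of $\fc^1_J$. So the condition is that there be a series $G={\rm id}+\sum_{k\ge1}\hbar^kG_k$, with each $G_k$ a section of $\fc^1_J$, such that
\begin{equation}\label{G}
Gj(\si\star\rho)=(Gj\si)*(Gj\rho),\qquad G\,\nabla^J=(\nabla^J+m_1)\,G .
\end{equation}
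At order $\hbar$, the first equation says that $jC_1-\frac12j\Pi_1=\pm bG_1$, which is graded symmetric. Hence the graded commutator of $\star$ is $\hbar\Pi_1$ modulo $\hbar^2$.

Taking $\Pi_\hbar=\hbar\Pi$, where $\Pi$ is the bracket of a Hawkins pair, proves sufficiency in Theorem \ref{t1}. Necessity is Hawkins' theorem.
\medskip

{\bf Step 4: independence of $\nabla$.} Given $\nabla_0$ and $\nabla_1$, pull $(J,\nabla^J)$ back to $P\times[0,1]$. Repeat Step 2, using at $(x,t)$ the normal coordinates of $(1-t)\nabla_0+t\nabla_1$. This gives a Maurer-Cartan element $\widetilde m$ over $P\times[0,1]$ whose restrictions to $t=0$ and $t=1$ are the elements $m$ of $\nabla_0$ and $\nabla_1$.

The pull-back $\Om^*(P,\fc_J)\to\Om^*(P\times[0,1],\fc_J)$ is a quasi-isomorphism, by integration in $t$. So $\widetilde m$ is gauge equivalent to a pull-back, and its two restrictions are gauge equivalent. The bijection is therefore canonical. It commutes with restriction to open sets, because $m$ and (\ref{G}) do. $\Box$
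\medskip

We record one consequence. On a chart $O$, take for $\nabla$ the flat connection of the coordinates. By (\ref{jet}), $A$ takes values in constant vector fields. So (K2) and (K3) give $m=j(\star_O-\wedge)$, where
\begin{equation}\label{loc}
\star_O=\wedge+\sum_{k\geq1}\frac1{k!}\,\U_k(\Pi_\hbar,\dots,\Pi_\hbar).
\end{equation}
Thus {\it the restriction to $O$ of any deformation attached to $\Pi_\hbar$ is equivalent to $\star_O$.}

\subsection{Proof of Theorem \ref{t3}}

$i)$ Let $\si$ be closed and parallel. Then $\{f,\si\}=0$ and $\{df,\si\}=d\{f,\si\}-\{f,d\si\}=0$ for every function $f$. Hence $\{\cdot\,,\si\}=0$.

We work in a trivialization as in Step 2, now with the full morphism $\U$. It sends the Maurer-Cartan element $a=A+\hbar j\Pi$ to $A+m+c$. Here $c$ is the part of arity $0$, which is scalar valued, and so central, by the proof of Proposition \ref{p3}. The linearization
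$$\ga\mapsto\sum_{k\geq0}\frac1{k!}\,\U_{k+1}(a,\dots,a,\ga)$$
is therefore a chain map from the differential $\nabla^J+\hbar[j\Pi,\cdot\,]$ to the differential $\nabla^J+b+[m,\cdot\,]$.

The element $j\si$ is a cocycle of arity $0$. In its image, a term with $l$ copies of $A$ has arity $-l$. So this image is
$$Z=\sum_{k\geq0}\frac{\hbar^k}{k!}\,\U_{k+1}(j\Pi,\dots,j\Pi,j\si).$$
By (K2), $Z$ is a global section of $J[[\hbar]]$, killed by the fiberwise differential $d$. The components of arity 1 and 0 of its cocycle equation say that $Z$ is graded central for $*$ and that $(\nabla^J+m_1)Z=0$. By (\ref{G}), $G^{-1}Z$ is flat for $\nabla^J$, so it equals $j\si_\hbar$ for a series $\si_\hbar=\si+O(\hbar)$. This series is closed because $G$ commutes with $d$, and it is graded central by (\ref{G}).
\medskip

$ii)$ Write $\D_{dx^i}dx^j=\sum_kB^{ij}_kdx^k$, so that $\phi=\sum_{i,j}B^{ji}_j\p_i$. The absence of torsion means that $B^{ij}_k-B^{ji}_k=\p_k\pi^{ij}$. For $\rho=h\,dx^1\wedge\dots\wedge dx^n$ with compact support in the chart, integration by parts gives
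\begin{equation}\label{phi}
\int\{f,\rho\}=\int\sum_{i,j}\p_if\,\big(\pi^{ij}\p_jh+B^{ij}_jh\big)\,dx^1\cdots dx^n=\int\phi(f)\rho .
\end{equation}
Hence $\phi=0$ as soon as integration is a graded trace for some quantization of $(\pi,\D)$.

Conversely, assume that $\phi=0$, and work in an oriented chart $O$. Consider the forms $\si$ such that $\int\{\si,\rho\}=0$ for all compactly supported $\rho$. They include the functions, by (\ref{phi}). They are stable under $d$, by Stokes' formula. They are stable under products, because
$$\{\si\wedge\si',\rho\}=\{\si,\si'\wedge\rho\}+(-1)^{|\si||\si'|}\{\si',\si\wedge\rho\}.$$
So every form has this property. Now the integral of forms is the Berezin integral in the variables $(x,\theta)$ with constant density, and $\int\{\si,\rho\}=\pm\int({\rm div}\,\Pi)(\si)\wedge\rho$. Therefore ${\rm div}\,\Pi=0$.

We claim that, for divergence-free $\ga_1,\dots,\ga_k\in T^2(\Om^*(O))$ and compactly supported $\si$,
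\begin{equation}\label{closed}
\int\U_k(\ga_1,\dots,\ga_k)(\si,\rho)=0 .
\end{equation}
Felder and Shoikhet \cite[Section 1]{FS} prove that, for divergence-free bivector fields on an ordinary space $\R^N$ with constant volume, the operator $\psi=\U_k(\ga_1,\dots,\ga_k)$ satisfies $\int\psi(f_1,f_2)f_3=\int\psi(f_2,f_3)f_1$. Taking $f_3=1$ near the support of $f_1$ gives the ungraded version of (\ref{closed}).

To pass to the graded case, integrate by parts and write the left side of (\ref{closed}) as $\int\Phi(\si)\rho$. Then $\Phi(\si)=\sum_\Delta c_\Delta\Phi_\Delta$, where $\Delta$ runs over directed graphs with vertices $\ga_1,\dots,\ga_k,\si$. In $\Phi_\Delta$, each edge contracts an index of its source with a derivative of its target. The numbers $c_\Delta$ are the same for all spaces, graded or not. Graphs with a repeated edge contribute zero by antisymmetry, and we omit them.

Suppose that $\Delta$ has no edge from a vertex to itself. Take $\R^N$ with one coordinate for each edge. Put at each vertex the product of the coordinates of its incoming edges, times the wedge product of the coordinate fields of its outgoing edges. The resulting bivector fields are divergence-free, and $\Delta$ is the only graph which contributes at the origin. So $c_\Delta=0$ by the ungraded case. Every remaining graph has an edge from some $\ga_i$ to itself, and so contains ${\rm div}\,\ga_i$ or one of its derivatives as a factor. This proves (\ref{closed}).

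By (\ref{loc}) and (\ref{closed}), $\int\si\star_O\rho=\int\si\wedge\rho$. Let $S={\rm id}+\sum\hbar^kS_k$ be an equivalence from $\star$ to $\star_O$ over $O$. By Proposition \ref{p2} $a)$, $S_k=dh_k+h_kd$ for some differential operators $h_k$. So $S$ preserves the integrals of compactly supported $n$-forms. For $\si$ with compact support in $O$, we get
$$\int\si\star\rho=\int S\si\star_OS\rho=\int S\si\wedge S\rho=(-1)^{|\si||\rho|}\int S\rho\wedge S\si=(-1)^{|\si||\rho|}\int\rho\star\si .$$
A partition of unity completes the proof of $ii)$.
\medskip

Finally, let $\e$ be a volume form with $\D\e=0$. This holds for the volume form of a metric and the metric connection. By (\ref{phi}), $\int\{f,h\}\e=\int\phi(f)h\e$ for all compactly supported $h$. So $\phi=0$ if and only if all Hamiltonian vector fields preserve $\e$, which means that $d(i_\pi\e)=0$; compare \cite[Theorem 4.1]{H}. The stated equivalence now follows from Theorem \ref{t1}, from (\ref{phi}) and from $ii)$.

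By $i)$, $\e$ extends to a central series $\e_\hbar$, and
$$\int f\star h\star\e_\hbar=\int h\star\e_\hbar\star f=\int h\star f\star\e_\hbar .\qquad\Box$$

\subsection{Proof of Theorem \ref{t4}}

$i)$ Put
\begin{equation}\label{YBb}
\{\si,\rho\}=\sum_{i,j}a_{ij}\,L_{X_i}\si\wedge L_{X_j}\rho .
\end{equation}
This is a graded antisymmetric biderivation of degree $0$, the differential $d$ is a derivation of it, and $\{f,\be\}=\D^\Ga_{df}\be$. Let $\mu$ be the wedge product of three forms. Let $r_{kl}$ be $\sum a_{ij}L_{X_i}\otimes L_{X_j}$ acting on the factors $k$ and $l$. The Jacobiator
$$\{\si,\{\rho,\lambda\}\}-\{\{\si,\rho\},\lambda\}-(-1)^{|\si||\rho|}\{\rho,\{\si,\lambda\}\}$$
is the value on $\si\otimes\rho\otimes\lambda$ of
\begin{multline*}
\mu\big((r_{12}+r_{13})r_{23}-(r_{13}+r_{23})r_{12}-(r_{23}-r_{12})r_{13}\big)\\
=\mu\big([r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]\big).
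\end{multline*}
It vanishes by the Yang-Baxter equation. So (\ref{YBb}) is a generalized Poisson bracket, and $(\Ga(r),\D^\Ga)$ is a Hawkins pair. Moreover $\phi(f)=\sum_{i,j}a_{ij}X_iX_jf$, which is the stated formula.
\medskip

$ii)$ The brackets of the $x_i$ define the Jacobian Poisson tensor $\pi_0$ of $\frac13\sum x_i^3$ on $\R^3$. It is quadratic, so the Euler field $E=\sum x_i\p_{x_i}$ preserves it. Hence $\pi=\pi_0+t\p_t\wedge E$ is Poisson. Its Pfaffian $t\sum x_i^3$ does not vanish on $P$, so $\an$ is an isomorphism of Lie algebroids, and $\D$ is torsion-free and flat. Since $\nabla^3\pi=0$, the metacurvature vanishes by \cite[Theorem 2.4]{H}.

We use the classical fact that $r$ solves the Yang-Baxter equation if and only if $\im r$ is a subalgebra on which the inverse $\omega$ of $r$ is a 2-cocycle, see \cite[Proposition 1.1]{B}. Call a quadratic map $\varpi:V\to\Lambda^2V$ {\it triangular} if
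$$\varpi(v)=\sum_{i<j}c_{ij}A_iv\wedge A_jv$$
for some solution $\sum_{i<j}c_{ij}A_i\wedge A_j$ of that equation in $\mathfrak{gl}(V)$. The existence of quadratic Poisson tensors which are not triangular is due to Manchon, Masmoudi and Roux \cite{MMR}. We prove two claims, which together give $ii)$.
\medskip

{\it If $(\pi,\D)=(\Ga(r),\D^\Ga)$ near a point $x$, then $\pi:\R^4\to\Lambda^2\R^4$ is triangular.}

We may assume that $\g=\im r$. Let $\h$ be the isotropy subalgebra at $x$. Since $\pi$ is invertible at $x$, the evaluation map $\g\to T_xP$ is onto, and $r$ is nondegenerate on the annihilator $\h^0$ of $\h$. Hence $\m=r(\h^0)$, which is the $\omega$-orthogonal of $\h$, is a complement of $\h$. So $r=r_\h+r_\m$, with $r_\h\in\Lambda^2\h$ and $r_\m\in\Lambda^2\m$ both nondegenerate. The element $r_\h$ solves the Yang-Baxter equation, because it is the inverse of the cocycle $\omega|_\h$.

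For $v\in\R^4$, let $\be_v$ be the parallel 1-form such that $\an(\be_v)$ is the constant field $v$. At $x$, only $r_\m$ contributes to (\ref{DG}), and $\m\to T_xP$ is an isomorphism. So $\D\be_v=0$ forces $(L_{\Ga(u)}\be_v)(x)=0$ for all $u\in\m$. For $u\in\h$, we have $(L_{\Ga(u)}\be_v)(x)=\be_{\lambda(u)v}(x)$, where $\lambda:\h\to\mathfrak{gl}(4,\R)$ is the isotropy representation on $T^*_xP$, transported by $\an$. Writing $r_\h=\sum_{i<j}c_{ij}w_i\wedge w_j$, we get from (\ref{YBb})
$$\an\{\be_v,\be_v\}(x)=2\sum_{i<j}c_{ij}\,\lambda(w_i)v\wedge\lambda(w_j)v .$$
On the other hand, $\be_v=\pm i_v\pi^{-1}$, so $\an(d\be_v)=\pm\nabla_v\pi$. As in \cite{H,BS}, it follows that
$$\an\{\be_v,\be_v\}=-\an(\D_{\be_v}d\be_v)=\pm\nabla_v\nabla_v\pi=\pm2\pi(v),$$
with a sign independent of $v$. Comparing the two expressions proves the claim.
\medskip

{\it The tensor $\pi$ is not triangular, even over $\Cx$.}

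Let $\varpi$ be triangular on a complex space $V$ with $\dim V\geq2$. Let $\s\subset\mathfrak{gl}(V)$ be the image of the corresponding solution, and $\omega$ its cocycle. We first show that $\s$ does not act irreducibly. If it did, it would be reductive. By the cocycle identity, its center would be $\omega$-orthogonal to the semisimple algebra $\s'=[\s,\s]$. By Whitehead's lemma, $\omega|_{\s'}=\kappa(z,[\cdot,\cdot])$ for some $z\in\s'$, where $\kappa$ is the Killing form. Then $z\in\ker\omega$, so $z=0$ and $\s'=0$. But an abelian algebra cannot act irreducibly on $V$.

So there is an $\s$-invariant subspace $V'$ different from $0$ and $V$. It satisfies $\varpi(V')\subset\Lambda^2V'$, and $\varpi$ induces triangular maps on $V'$ and on $V/V'$.

No line or plane $V'\subset\Cx^3$ satisfies $\pi_0(V')\subset\Lambda^2V'$. On a line, $\pi_0$ would vanish, whereas it vanishes only at $0$. For $w$ in a plane, the covector $(w_1^2,w_2^2,w_3^2)$ would annihilate the plane. The irreducible cubic $\sum w_i^3$ would then vanish on that plane, which is impossible. In particular, $\pi_0$ is not triangular.

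Suppose that $\pi$ is triangular, and take $V'\subset\Cx^4$ as above. The projection $q:\Cx^4\to\Cx^3$ which forgets $t$ maps $\pi$ to $\pi_0$. Hence $\pi_0(qV')\subset\Lambda^2(qV')$, and $qV'$ is $0$ or $\Cx^3$. In the first case $q$ identifies $\Cx^4/V'$ with $\Cx^3$, and in the second it identifies $V'$ with $\Cx^3$. In both cases $\pi_0$ would be triangular, a contradiction. $\Box$

\end{document}
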